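\documentclass[10pt,a4paper,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bF}{\mathbb F}
\newcommand{\sF}{\mathsf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
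\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dn}[1]{[\![#1]\!]}

\title[Defect motion in active nematic liquid crystals]{Self-propulsion and backflow asymmetry of defects in a Beris--Edwards model for active nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\pm\frac12$ defects in the planar corotational Beris--Edwards model for active nematics, in a bounded domain and in the limit of vanishing core size. We prove two laws of motion known from experiments, simulations and formal calculations. First, a defect responds to an elastic force with a finite mobility, which is strictly larger for charge $+\frac12$ than for charge $-\frac12$, for all values of the viscosities. Second, in an arbitrary flow of finite renormalized energy, an activity $\sigma$ displaces every $+\frac12$ defect along its polarization by $\kappa\sigma t^{3/2}$ in a short time $t$, where $\kappa>0$, and has no effect of this order on $-\frac12$ defects. Strong activity can drive an attracting pair apart. The proof combines a uniqueness and stability theorem for flows with moving defects, a blow-up at the defect, and total positivity for a fourth order differential equation.
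\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal is a fluid of elongated particles which share a local direction of alignment. It is called \emph{active} when the particles consume energy and exert a stress along this direction. In a thin film, the direction field has point singularities around which it turns by $\pm\pi$. These are the $\pm\frac12$ \emph{defects}, and they organize much of the dynamics. Two observations about them are basic to the subject. In a passive nematic, the $+\frac12$ member of an attracting pair moves faster than the $-\frac12$ member \cite{Blanc,OI}. The effect is attributed to the flow which the defects generate, the so-called backflow. In an active nematic, $+\frac12$ defects swim by themselves and $-\frac12$ defects do not \cite{NRM,Sanchez}. This is the accepted mechanism for the unbinding of defects in active turbulence \cite{Giomi}. Our purpose is to derive both observations from the equations of motion.

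We use the Landau--de Gennes description. In the plane the order parameter is a symmetric traceless matrix, which we write as
\[
Q=Q(\psi)=\frac1{\sqrt2}\begin{pmatrix}\psi_1&\psi_2\\ \psi_2&-\psi_1\end{pmatrix},\qquad \psi=\psi_1+i\psi_2 .
\]
A defect of charge $d/2$ is a vortex of $\psi$ of degree $d$. If $\eps$ is the core size, the free energy and the molecular field are
\[
E_\eps(\psi)=\int_\Omega\frac12|\nabla\psi|^2+\frac{(1-|\psi|^2)^2}{4\eps^2},\qquad
h_\eps=\Delta\psi+\frac{(1-|\psi|^2)\psi}{\eps^2}.
\]
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. The active Beris--Edwards system for $Q$ and a divergence-free velocity $u$ is
\begin{align*}
&\partial_tu+\Div(u\otimes u)+\nabla P=\mu\Delta u+\Div\big(-\nabla Q\odot\nabla Q+Q\Delta Q-\Delta Q\,Q+\sigma Q\big),\\
&\partial_tQ+u\cdot\nabla Q+Q\Lambda-\Lambda Q=\Gamma Q(h_\eps).
\end{align*}
Here $\mu,\Gamma>0$, $\Lambda$ is the antisymmetric part of $\nabla u$, and $\sigma\in\R$ is the activity. This is the planar incompressible form of the model of Bhandari, Majumdar and Ne\v{c}asov\'a \cite{BMN}, with a constant concentration of active particles. As in \cite{BMN}, the flow-alignment parameter is zero. In terms of $\psi$ the system reads
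\begin{align}
&\partial_tu+\Div(u\otimes u)+\nabla P=\mu\Delta u-\Div(\nabla\psi\odot\nabla\psi)-\nabla^\perp(i\psi\cdot h_\eps)+\sigma\Div Q(\psi),\label{mom}\\
&\partial_t\psi+u\cdot\nabla\psi-i\psi\curl u=\Gamma h_\eps.\label{ord}
\end{align}

\smallskip\noindent\underline{\em Initial conditions.} We prescribe $u_0^\eps\in L^2$ and $\psi_0^\eps\in H^1$ with $|\psi^\eps_0|\le1$, carrying $N$ defects of degrees $d_1,\dots,d_N\in\{\pm1\}$; see \eqref{data}.

\smallskip\noindent\underline{\em Boundary conditions.} We impose $u=0$ and $\psi=g$ on $\partial\Omega$, where $g\in C^\infty(\partial\Omega;S^1)$ has degree $\sum_kd_k$.

\medskip
Let us recall the related literature. Weak solutions at fixed $\eps$ are constructed in \cite{PZ,GR} for passive nematics and in \cite{CMWZ1,CMWZ2} for active ones. Dissipative solutions of a non-Newtonian compressible model are obtained in \cite{BMN}. These theorems give no information on how defects move. The limit $\eps\to0$ to the Ericksen--Leslie system is justified in \cite{WZZ} for smooth solutions and in \cite{XZ} for solutions of bounded energy, which excludes $\pm\frac12$ defects. Without flow, vortices move at a speed of order $1/|\log\eps|$, and the two signs behave alike \cite{Lin,JS98}. The idea that hydrodynamics makes them travel with the fluid goes back at least to Lin and Liu \cite{LL}.

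The closest works on our two laws come from physics. The speed asymmetry was found numerically in \cite{TDY,SZ}. The coupled flow near a moving disclination was analysed formally by Kats, Lebedev and Malinin \cite{KLM}, and Tang and Selinger \cite{TS} computed drag coefficients by an approximate dissipation principle. Self-propulsion speeds were computed in \cite{Giomi,Pismen} from the flow driven by a prescribed defect profile. See \cite{SB} for a recent review. We are not aware of a proof of either law.

Our results go beyond these calculations in three respects. They concern the nonlinear system, with no ansatz for the director field. They hold for all $\mu,\Gamma>0$, so backflow is not treated as a perturbation. Finally, self-propulsion is established at every instant of every weak solution, however irregular the surrounding flow may be. For this we must compare two flows whose defects are at different places. The difference of their order parameters has infinite Dirichlet energy, so the usual energy method does not apply. The stability estimate which overcomes this difficulty also shows that weak solutions with defects are unique.

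\subsection*{Paper organization}
Section \ref{S2} introduces flows with defects and states the results. Sections \ref{S3} and \ref{S4} obtain such flows from \eqref{mom}--\eqref{ord}. They adapt standard Ginzburg--Landau tools, and we claim no novelty for them. Section \ref{S5} contains the estimates near a defect and Section \ref{S6} the stability theory. The laws of motion are proved in Section \ref{S7}. Section \ref{S8} discusses their scope, and Appendix \ref{App} collects auxiliary results.

\section{Concept of solution with defects and main results}\label{S2}

We identify $\R^2$ with $\mathbb C$, and a dot denotes the real inner product. We put $y^\perp=iy$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $(b\otimes c):\nabla w=b\cdot(c\cdot\nabla)w$. The polar angle is $\vt$, so that $\nabla\vt=y^\perp/|y|^2$. The spaces $\bH$ and $\bV$ are the closures of the solenoidal fields of $C_c^\infty(\Omega)$ in $L^2$ and $H^1$. We write $L^pX$ for $L^p(0,T;X)$. A norm without subscript is the $L^2$ norm in all variables present. The flat norm $\|\cdot\|_\flat$ is dual to the $1$-Lipschitz functions vanishing on $\partial\Omega$, and $\Jac\psi=\det\nabla\psi$. We fix a radial $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_{3/2}$.

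\subsection{States with defects}
For $a=(a_1,\dots,a_N)\in\Omega^N$, let $\rho(a)$ be the least of the distances between the points $a_k$ and from these points to $\partial\Omega$. Put $\nu_a=\pi\sum_kd_k\delta_{a_k}$. If $\rho(a)>0$, the canonical harmonic map of \cite{BBH} is
\[
\psi_a=e^{iH}\prod_k\Big(\frac{x-a_k}{|x-a_k|}\Big)^{d_k},\qquad \Delta H=0,\qquad\psi_a=g\ \text{ on }\partial\Omega .
\]
Its current $j_a=i\psi_a\cdot\nabla\psi_a$ is divergence-free. Near $a_k$ we have $\psi_a=e^{i(d_k\vt(x-a_k)+H_k)}$ with $H_k$ harmonic. With $\Omega_s=\Omega\setminus\bigcup_kB_s(a_k)$, the renormalized energy is
\[
W(a)=\lim_{s\to0}\Big(\frac12\int_{\Omega_s}|j_a|^2-N\pi\log\frac1s\Big).
\]
A \emph{state} is a triple $(u,\vp,a)\in\bH\times H^1_0(\Omega)\times\Omega^N$ with $\rho(a)>0$. Its order parameter, current and local phases are
\[
\psi=\psi_ae^{i\vp},\qquad j=j_a+\nabla\vp,\qquad\Phi_k=H_k+\vp .
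\]
If $\vp$ is $C^1$, the \emph{elastic force} on the $k$-th defect and its \emph{polarization} are
\[
\sF_k=-2\pi d_k\nabla^\perp\Phi_k(a_k),\qquad p_k=e^{i\Phi_k(a_k)} .
\]
For $\vp=0$ one has $\sF_k=-\nabla_{a_k}W$. Near a $+\frac12$ defect, $\Div Q\approx p_k/(\sqrt2|x-a_k|)$, so $p_k$ points along the tail of the comet-shaped texture. For a general state we use instead
\[
p_k(t)=\exp\Big(\frac{i}{\pi t}\int_{B_{\sqrt t}(a_k)}\Phi_k\Big),
\]
which tends to $p_k$ as $t\to0$ whenever $\vp$ is continuous at $a_k$.

\subsection{Weak formulation}
\begin{defi}[\textbf{Weak solution with defects}]
A family of states $(u,\vp,a)(t)$ is a weak solution on $[0,T]$ if $a$ is continuous,
\[
u\in C_{\rm weak}([0,T];\bH)\cap L^2\bV,\qquad\vp\in C_{\rm weak}([0,T];H^1_0)\cap L^2H^2,
\]
the equation
\begin{equation}\label{word}
\partial_t\psi+u\cdot\nabla\psi=i\psi\,(\curl u+\Gamma\Delta\vp)
\end{equation}
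holds in the sense of distributions, and
\begin{equation}\label{wmom}
\int_0^T\!\!\int_\Omega u\cdot\partial_tw+\big(u\otimes u-\mu\nabla u+j\otimes j-\sigma Q(\psi)\big):\nabla w+\Delta\vp\curl w=0
\end{equation}
for all solenoidal $w\in C_c^\infty((0,T)\times\Omega)$ with $\nabla w=0$ near the curves $x=a_k(t)$.
\end{defi}

No law of motion for $a$ is postulated. The definition is linked to \eqref{mom}--\eqref{ord} through data which approximate a state $(u_0,\vp_0,a^0)$, in the sense that $|\psi_0^\eps|\le1$, $\psi^\eps_0=g$ on $\partial\Omega$, and
\begin{equation}\label{data}
\begin{gathered}
u_0^\eps\rightharpoonup u_0\ \text{ in }\bH,\qquad\psi_0^\eps\to\psi_0=\psi_{a^0}e^{i\vp_0}\ \text{ in }L^2,\\
\|\Jac\psi_0^\eps-\nu_{a^0}\|_\flat\to0,\qquad E_\eps(\psi_0^\eps)\le N\pi|\log\eps|+C .
\end{gathered}
\end{equation}
Every state has such approximations. Take $\psi_0^\eps=f_\eps\psi_0$ with $f_\eps=\prod_k\min(|x-a_k^0|/\eps,1)$, and note that the cross term $\int f_\eps^2j_{a^0}\cdot\nabla\vp_0=-\int\vp_0\nabla f_\eps^2\cdot j_{a^0}$ is bounded.

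\subsection{Main results}
The first theorem shows that the trajectories of the defects are well defined.

\begin{theorem}[\textbf{Well-posedness}]\label{T1}
For every state $(u_0,\vp_0,a^0)$ and every $\sigma$ there is exactly one maximal weak solution, defined on an interval $[0,T_*)$, and $a\in H^1(0,T)$ for all $T<T_*$. If $T_*<\infty$, the distance between some two defects of opposite sign has lower limit $0$ at $T_*$.

If $(u_\eps,\psi_\eps)$ are weak solutions of \eqref{mom}--\eqref{ord} with data \eqref{data}, then for every $T<T_*$ the whole family satisfies
\[
u_\eps\to u\ \text{ in }L^2L^2,\qquad\psi_\eps\to\psi\ \text{ in }C([0,T];L^2),\qquad\sup_{t\le T}\|\Jac\psi_\eps(t)-\nu_{a(t)}\|_\flat\to0 .
\]
\end{theorem}

We write $a^\sigma(t)$ for the trajectories at activity $\sigma$. In our main result, $\sF_k$, $p_k$ and $p_k(t)$ refer to the initial state.

\begin{theorem}[\textbf{Laws of defect motion}]\label{T2}
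There are constants, depending only on $\mu,\Gamma$ and given by \eqref{const}, with
\begin{equation}\label{signs}
M_{+1}>M_{-1}>0,\qquad\kappa_{+1}>0=\kappa_{-1},
\end{equation}
such that the following hold as $t\to0$.
\begin{itemize}
\item[(i)] Let $u_0\in\bV\cap C^1(\overline\Omega)$, $\vp_0\in C^2(\overline\Omega)$ and $L>0$. Then, uniformly in $|\sigma|\le Lt^{-1/2}$, we have $T_*>t$ and
\[
a_k^\sigma(t)=a_k^0+\big(u_0(a_k^0)+M_{d_k}\sF_k\big)\,t+\kappa_{d_k}\,\sigma\,p_k\,t^{3/2}+o(t).
\]
\item[(ii)] For an arbitrary initial state and any $\sigma,\sigma'\in\R$,
\[
a_k^\sigma(t)-a_k^{\sigma'}(t)=\kappa_{d_k}(\sigma-\sigma')\,p_k(t)\,t^{3/2}+o(t^{3/2}).
\]
\end{itemize}
\end{theorem}

Any instant of a weak solution can serve as initial time in (ii). With $\sigma'=0$, the statement says that each $+\frac12$ defect of an active flow departs from its passive continuation in the direction $\sigma p_k$, while a $-\frac12$ defect does not depart from it at this order.

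\begin{coro}[\textbf{A defect pair}]
Let $\Omega=B_1$, $g\equiv\pm1$, $u_0=0$ and $\vp_0=0$. Place a $+\frac12$ defect at $(\ell,0)$ and a $-\frac12$ defect at $(-\ell,0)$. The defects start towards each other, and the $+\frac12$ defect is faster by the factor $M_{+1}/M_{-1}>1$. If $g\sigma$ is positive and large, they then move apart, and their distance exceeds $2\ell$ at a time of order $\sigma^{-2}$.
\end{coro}

\begin{proof}
Here $\psi_{a^0}$ is $g$ times the phase of $(x-\ell)(1-\ell x)/((x+\ell)(1+\ell x))$. Hence $p_1=g$ and $\sF_2=-\sF_1=(F,0)$, with $F=2\pi\big(\frac1{2\ell}+\frac\ell{1-\ell^2}+\frac\ell{1+\ell^2}\big)$. Apply (i), first with $\sigma$ fixed, and then with $t=(L/\sigma)^2$ and $\kappa_{+1}L>(M_{+1}+M_{-1})F$.
\end{proof}

\subsection*{Strategy of the proof}
Once weak solutions are constructed, there are three steps.
\begin{itemize}
\item[(a)] Testing the equations on dyadic annuli gives two bounds which the energy does not provide: $\dot a_k\in L^2$ and $\nabla\Phi_k/|x-a_k|\in L^2L^2$.
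\item[(b)] In coordinates attached to the defects, these bounds make the singular coupling between $u$ and $\vp$ bounded and skew-symmetric. This yields stability and uniqueness.
\item[(c)] Stability allows a parabolic blow-up at a defect. The limit is a linear system in the plane. Laplace and Hankel transforms reduce it to a variational problem on the line, from which we read off \eqref{signs}.
\end{itemize}

\section{A-priori estimates}\label{S3}

By a weak solution of \eqref{mom}--\eqref{ord} we mean one with $u_\eps\in C([0,T];\bH)\cap L^2\bV$, $\psi_\eps\in C([0,T];H^1)\cap L^2H^2$ and $|\psi_\eps|\le1$, for all $T$. Such solutions are obtained by the usual Galerkin approximation of the velocity (cf.\ \cite{GR,CMWZ1}). The bound on $|\psi_\eps|$ is the maximum principle for \eqref{ord}. In the plane this regularity allows us to test \eqref{mom} with $u_\eps$ and \eqref{ord} with $-h_\eps$. The elastic couplings cancel. Since $|Q|\le1$, Young's inequality and \eqref{data} give
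\begin{equation}\label{en}
E_\eps(\psi_\eps(t))+D_\eps(t)\le N\pi|\log\eps|+C(1+t),
\end{equation}
where $D_\eps(t)=\frac12\|u_\eps(t)\|^2+\int_0^t\int_\Omega\big(\frac\mu2|\nabla u_\eps|^2+\Gamma|h_\eps|^2\big)$.

Fix $T>0$ and $0<r<\rho(a^0)$. Let $\tau_\eps\le T$ be the largest time up to which $\Jac\psi_\eps(t)$ stays within flat distance $r/8$ of the compact set $\{\nu_a:\rho(a)\ge r\}$.

\begin{prop}\label{P31}
Let $t_\eps\in[0,\tau_\eps]$. Along a subsequence, $\Jac\psi_\eps(t_\eps)\to\nu_a$ with $\rho(a)\ge r/2$, and $\psi_\eps(t_\eps)\to\psi_ae^{i\vp}$ in $L^2$. The energy of $\psi_\eps(t_\eps)$ is bounded on each $\Omega_s$. Moreover, with $C$ independent of $r$,
\[
W(a)+\tfrac12\|\nabla\vp\|^2+\limsup D_\eps(t_\eps)\le C(1+T).
\]
\end{prop}

\begin{proof}
By \eqref{en} and Lemma \ref{A1}, the Jacobians converge to $\pi\sum z_l\delta_{x_l}$ with $\sum|z_l|\le N$. This measure is within $r/8$ of some $\nu_{a'}$ with $\rho(a')\ge r$. Test the difference with $(r/2-|x-a_k'|)_+$. Each of the $N$ disjoint discs $B_{r/2}(a_k')$ must contain a point $x_l$ with $z_ld_k>0$. Hence it contains exactly one point, with $z_l=d_k$, and the same test gives $|x_l-a_k'|\le r/(8\pi)$. Now apply Lemma \ref{A2} and \eqref{en}.
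\end{proof}

\section{Limit with respect to $\eps\to0$}\label{S4}

We freeze $(u_\eps,\psi_\eps)$ after the time $\tau_\eps$ and assume $\tau_\eps\to\tau$. By Proposition \ref{P31}, $D_\eps$ is bounded on $[0,\tau_\eps]$, uniformly for small $\eps$. All limits below are along subsequences.

\subsection{Limit in the order parameter equation}
By \eqref{ord}, $\partial_t\psi_\eps$ is bounded in $L^2H^{-1}$. With Proposition \ref{P31} this gives $\psi_\eps\to\psi=\psi_{a(t)}e^{i\vp(t)}$ in $C([0,T];L^2)$, with $\vp\in L^\infty H^1_0$. The map $\psi(t)$ determines $\nu_{a(t)}=\frac12\curl j$. So Proposition \ref{P31} shows that $\Jac\psi_\eps(t_\eps)\to\nu_{a(t)}$ whenever $t_\eps\to t$. Thus the Jacobians converge uniformly, the defects can be labelled continuously, and $\vp$ is weakly continuous. Likewise, the energy is bounded uniformly in time away from the trajectories.

Let $h$ be the weak limit of $h_\eps$ in $L^2L^2$. Then $\partial_t\psi+u\cdot\nabla\psi=i\psi\curl u+\Gamma h$ on $(0,\tau)$, and $|\psi|=1$ forces $\psi\cdot h=0$. From $i\psi_\eps\cdot h_\eps=\Div(i\psi_\eps\cdot\nabla\psi_\eps)$ we get $i\psi\cdot h=\Delta\vp$ off the trajectories. Points have zero $H^1$-capacity, so this holds in all of $\Omega$. Hence $\vp\in L^2H^2$ and \eqref{word} holds.

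\subsection{Limit in the momentum equation}
Let $w\in C_c^\infty(\Omega)$ be solenoidal and constant near each $a_k(t_0)$. By \eqref{mom}, the functions $t\mapsto\int u_\eps\cdot w$ are equicontinuous near $t_0$. Such $w$ are dense in $\bV$: cut off the second order Taylor remainder of the stream function. Hence $u_\eps\to u$ in $C_{\rm weak}([0,T];\bH)$, and so strongly in $L^2L^2$ on compact subintervals of $[0,\tau)$.

Let $I\times B$ be a small cylinder away from the trajectories and from $\partial\Omega$. The functions $f_\eps(t)=\|\nabla\psi_\eps(t)-\nabla\psi(t)\|^2_{L^2(B)}$ are uniformly bounded on $I$. By Lemma \ref{A3}, $f_\eps(t)1_{\{\|h_\eps(t)\|\le L\}}\to0$ for all $t$ and $L$. The set $\{\|h_\eps(t)\|>L\}$ has measure at most $C/L^2$, so $\int_If_\eps\to0$. We can therefore pass to the limit in \eqref{mom} and obtain \eqref{wmom}. We have proved the following.

\begin{prop}\label{P41}
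The limit is a weak solution on $[0,\tau]$ with initial state $(u_0,\vp_0,a^0)$, and $W(a(t))\le C(1+T)$. Either $\tau=T$ or $\rho(a(\tau))<r$. In particular $\tau>0$.
\end{prop}

\section{Estimates near a defect}\label{S5}

Let $\cD_0$ be the set of solenoidal $w\in C_c^\infty(\R^2)$ which are constant near $0$. For $w\in\cD_0$ and $d=\pm1$ put
\[
\fb_d(w,\Phi)=\int d\,(\nabla\vt\otimes\nabla\Phi+\nabla\Phi\otimes\nabla\vt):\nabla w+\Delta\Phi\curl w .
\]
For $y\ne0$, the tensor $\mathbb T=\nabla\vt\otimes\nabla\Phi+\nabla\Phi\otimes\nabla\vt-(\nabla\vt\cdot\nabla\Phi)\mathbb I$ satisfies $\Div\mathbb T=\Delta\Phi\nabla\vt$ and $\mathbb Ty=\nabla^\perp\Phi$. Integrating by parts outside a small disc, we get for $\Phi\in C^2$
\begin{equation}\label{bid}
\fb_d(w,\Phi)=\int\Delta\Phi\,(\curl w-d\,w\cdot\nabla\vt)-2\pi d\,\nabla^\perp\Phi(0)\cdot w(0).
\end{equation}
If $w$ vanishes near $0$, this extends to $\Phi\in H^2_{\rm loc}$. In the same way, $\int\nabla\vt\otimes\nabla\vt:\nabla w=0$. The linear part of the equations in the frame of a defect with velocity $\beta$ is
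\begin{equation}\label{model}
\begin{aligned}
&\frac{d}{dt}\int v\cdot w+\mu\int\nabla v:\nabla w-\fb_d(w,\Phi)=\int\bF:\nabla w+f\cdot w&&(w\in\cD_0),\\
&\partial_t\Phi+d\,(v-\beta(t))\cdot\nabla\vt-\curl v-\Gamma\Delta\Phi=G&&(y\ne0).
\end{aligned}
\end{equation}

\begin{lemma}\label{core}
Let \eqref{model} hold in $(0,T)\times B_{4\sqrt T}$, with $\Div v=0$ and $\beta\in L^2(0,T)$. Put $\cE=|\nabla v|+|\nabla^2\Phi|+|\bF|+|G|+\sqrt T|f|$. Then, with norms over this cylinder and $C=C(\mu,\Gamma)$,
\[
\|\beta\|_{L^2(0,T)}+\big\|\nabla\Phi/|y|\big\|\le C\big(\|(v,\nabla\Phi)\|_{L^\infty L^2}+\|\cE\|\big).
\]
\end{lemma}

\begin{proof}
By scaling we take $T=1$. Let $r_n=2^{-n}$ and
\[
e_n(t)^2=r_n^{-1}\int_{|y|<4r_n}|y|\,\cE^2\,dy,\qquad\bar e_n=\|e_n\|_{L^2(0,1)} .
\]
Then $\sum\bar e_n^2\le8\|\cE\|^2$ and $\int_{B_{4r_n}}\cE\le Cr_ne_n$. We write $O_n$ for any function of $t$ bounded by $Ce_n$. Fix a radial $\eta\in C_c^\infty(\{1<|y|<2\})$ with $\int\eta=1$ and $\int|y|^2\eta=0$. Put $\eta_n=r_n^{-2}\eta(\cdot/r_n)$, $v_n=\int v\eta_n$ and $q_n=\int\nabla\Phi\,\eta_n$. We claim that
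\begin{align}
q_n'&=r_n^{-2}O_n,& q_n&=r_n^2(O_n)'+O_n,\label{qq}\\
(v_{n+1}-v_n)'&=r_n^{-2}O_n,&\beta-v_n&=r_n^2(O_n)'+O_n.\label{vv}
\end{align}
In the singular terms we replace $v$ by $v_n$ and $\nabla\Phi$ by $q_n$, using Poincar\'e's inequality on annuli. The four test functions are as follows.
\begin{itemize}
\item Test the phase equation with $\nabla\eta_n$. For a constant vector $c$ we have $\int(c\cdot\nabla\vt)\nabla\eta_n=0$. This gives the first relation in \eqref{qq}.
\item Test the momentum equation with $w(\cdot/r_n)$, where $w\in\cD_0$ equals a unit vector $e$ on $B_1$ and is supported in $B_2$. By \eqref{bid}, the term $\fb_d$ equals $-2\pi d\,q_n^\perp\cdot e+O_n$. Since $\int w=0$, we have $\int v\cdot w(\cdot/r_n)=r_n^2O_n$. This gives the second relation in \eqref{qq}.
\item Let $k$ be radial and compactly supported with $\Delta k=\eta_{n+1}-\eta_n$. The field $w=\nabla^\perp(e\cdot\nabla^\perp k)$ is supported in $\{r_n/2\le|y|\le2r_n\}$ and differs from $e\Delta k$ by a gradient. Testing with it gives the first relation in \eqref{vv}.
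\item Test the phase equation with $y^\perp\eta_n$. This function annihilates affine functions, so $\int\Phi\,y^\perp\eta_n=r_n^2O_n$. Also $\int(c\cdot\nabla\vt)y^\perp\eta_n=c/2$. This gives the second relation in \eqref{vv}.
\end{itemize}

If $q=k_1'+k_2$ on an interval of length $l$, then $\|q\|\le C(l\|q'\|+l^{-1}\|k_1\|+\|k_2\|)$ there, as one sees by testing with a bump function. Use this with $l=r_n^2$. Then \eqref{qq} gives $\|q_n\|\le C\bar e_n$. Summation over the annuli bounds $\nabla\Phi/|y|$.

Let $\delta_h$ denote the forward difference in time, and let $a=\int_0^t\beta$. For $h\le r_n^2$, \eqref{vv} implies
\begin{equation}\label{two}
\|\delta_h(v_{n+1}-v_n)\|\le C\frac{h^{1/2}}{r_n}\,\bar e_n,\qquad\Big\|\delta_ha-\int_t^{t+h}v_n\Big\|\le Cr_n^2\,\bar e_n .
\end{equation}
Put $b=a-\int_0^tv_0$. For $h$ comparable to $r_n^2$ we obtain
\[
\|\delta_h^2b\|\le h\|\delta_h(v_n-v_0)\|+Cr_n^2\bar e_n\le Ch\sum_{m\le n}2^{m-n}\bar e_m .
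\]
Hence $\int_0^{1/4}\|\delta_h^2b\|^2h^{-3}dh\le C\sum\bar e_n^2$. By \eqref{vv} with $n=0$, $b$ is within $C\bar e_0$ of a constant in $L^2$. Lemma \ref{A4} now bounds $b'=\beta-v_0$, and $\|v_0\|\le C\|v\|_{L^\infty L^2}$.
\end{proof}

To pass to the frame of a defect we must first know that its trajectory is differentiable.

\begin{lemma}\label{H1}
Every weak solution on $[0,T]$ has $a\in H^1(0,T)$.
\end{lemma}

\begin{proof}
Fix $k$ and drop this index. We work on a short time interval on which $\Phi$ is defined in a fixed disc containing all the discs $B_{4r_0}(a(t))$, for some $r_0>0$.

\emph{Step 1: $a\in C^{1/2}$.} Let $l=|a(t)-a(s)|$ be small and positive. On $B_{l/2}(a(s))$, the integral of $|\nabla\Phi(s)|^2+|\nabla\psi(t)|^2$ is bounded by a fixed constant. By the pigeonhole principle it is as small as we wish on some annulus $\{r<|x-a(s)|<2r\}$ with $cl\le r\le l/4$. Let $\chi(y)=e^{-id\vt}r^{-2}\eta(y/r)$, centred at $a(s)$. By Poincar\'e's inequality, $|\int\psi(s)\chi|\ge\frac34$ and $|\int\psi(t)\chi|\le\frac14$. On the other hand, \eqref{word} bounds the difference of these integrals by $C(|t-s|r^{-2}+|t-s|^{1/2}r^{-1})$. So $l\le C|t-s|^{1/2}$.

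\emph{Step 2.} Let $r_n=2^{-n}r_0$. Define $e_n$ and the averages $v_n$ of $u$ as before, but centred at $a(t)$ and with
\[
\cE=1+|\nabla u|+|u|^2+|\nabla^2\Phi|+|\nabla\Phi|^2\in L^2L^2 .
\]
By Step 1 there is $c_0>0$ such that the defect moves by at most $r_n/8$ during a time $h\le c_0r_n^2$. On $[t,t+h]$ we use the last two test functions of the previous proof, centred at the fixed point $a(t)$. The defect does not meet their supports. At time $s$, moving the centre of an average from $a(t)$ to $a(s)$ changes it by at most $Ch^{1/2}r_n^{-1}e_n(s)$. Hence \eqref{wmom} and \eqref{bid} give the first bound in \eqref{two}.

For the second, consider on the support of $\eta_n(\cdot-a(t))$ the function
\[
\theta(s,x)=d\arg\frac{x-a(s)}{x-a(t)}+\Phi(s,x).
\]
It is a lifting of $\psi e^{-id\vt(x-a(t))}$, which is $H^1$ in $(s,x)$ there, and it is continuous in $s$ with values in $L^2$. It therefore agrees locally with an $H^1$ lifting \cite{BZ}, and $\partial_s\theta=\curl u+\Gamma\Delta\Phi-u\cdot j$. For $|e|<r_n$, expanding $\log(1-e/y)$ and then differentiating in $e$ gives
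\[
\int\arg\frac{y-e}y\;y^\perp\eta_n\,dy=-\frac e2,\qquad\int\big(c\cdot\nabla\vt(y-e)\big)\,y^\perp\eta_n\,dy=\frac c2 .
\]
Testing the equation for $\theta$ with $y^\perp\eta_n$ thus gives the second bound in \eqref{two}. As before, \eqref{two} and Lemma \ref{A4} imply $a-\int v_0\in H^1$.
\end{proof}

Since $a\in H^1$, approximation allows test functions which move with the defects. The functions $v(t,y)=u(t,a_k(t)+y)$ and $\Phi(t,y)=\Phi_k(t,a_k(t)+y)$ then solve \eqref{model} near $0$, with $\beta=\dot a_k$, $f=0$ and
\begin{equation}\label{FG}
\bF=v\otimes(v-\dot a_k)+\nabla\Phi\otimes\nabla\Phi-\sigma Q,\qquad G=-(v-\dot a_k)\cdot\nabla\Phi .
\end{equation}
These belong to $L^2L^2$. So Lemma \ref{core} gives $\nabla\Phi/|y|\in L^2L^2$ near every defect.

\section{Stability and uniqueness}\label{S6}

\subsection{Fixing the defects}
We use a change of variables familiar from fluid--solid interaction; compare \cite{GS}. Let $6R<\rho(a^0)$ and
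\[
D=\bigcup_kB_{2R}(a^0_k),\qquad\varrho(y)=\min_k|y-a_k^0|,\qquad\zeta_{k,r}(y)=\zeta\big((y-a_k^0)/r\big).
\]
In this section $T\le1$. Constants called $C_0$ do not depend on $R$, while constants called $C$ may. For $\beta\in(\R^2)^N$ put
\[
\xi(\beta)=\sum_k\nabla^\perp\big(\zeta_{k,R}\;\beta_k\cdot(y-a_k^0)^\perp\big).
\]
This field is supported in $D$, equals $\beta_k$ near $a_k^0$, and satisfies $|\xi(\beta)|\le C_0|\beta|$. For $a$ near $a^0$, let $X_a$ be the time-one map of $\xi(a-a^0)$. It preserves area, is the translation by $a_k-a_k^0$ on $B_R(a_k^0)$, and is the identity outside $D$. Let $w^a=(\nabla X_a\,w)\circ X_a^{-1}$; this operation composes the stream function of $w$ with $X_a^{-1}$.

Put $\psi_*=\psi_{a^0}\exp(-i\sum_k\zeta_{k,3R/2}H_k)$ and $j_*=i\psi_*\cdot\nabla\psi_*$. Then $j_*=d_k\nabla\vt(y-a_k^0)$ on $B_{2R}(a^0_k)$, and $\Div j_*$ is smooth. We represent a weak solution with $a(0)=a^0$ by the triple $Z=(U,\Phi,\dot a)$, where
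\[
u=U^{a(t)},\qquad\psi\circ X_{a(t)}=\psi_*e^{i\Phi},\qquad\Phi\in H^1_0 .
\]
For any triple $Z=(U,\Phi,\beta)$ with $(U,\Phi)$ weakly continuous in $\bH\times H_0^1$ and $U\in L^2\bV$, we write $Y=(U,\nabla\Phi)$ and
\[
\tn Z=\|Y\|_{L^\infty L^2}+\|\nabla Y\|+\|\nabla\Phi/\varrho\|+\|\beta\|_{L^2(0,T)} .
\]
By Section \ref{S5} this norm is finite for weak solutions. It controls $\|Y\|_{L^4L^4}$.

\subsection{The linear estimate}
Let $\fb(w,\Phi)=\int(j_*\otimes\nabla\Phi+\nabla\Phi\otimes j_*):\nabla w+\Delta\Phi\curl w$. We define $\cL Z$ as the pair
\[
\bV\ni w\mapsto\frac d{dt}\int U\cdot w+\mu\int\nabla U:\nabla w-\fb(w,\Phi),\qquad\partial_t\Phi+(U-\xi(\beta))\cdot j_*-\curl U-\Gamma\Delta\Phi ,
\]
the second entry being taken off the points $a_k^0$. The norm $\|\cdot\|_*$ of such a pair is the infimum of $\|\bF\|+\sqrt T\|f\|+\|G\|$ over all its representations as $\big(w\mapsto\int\bF:\nabla w+f\cdot w,\ G\big)$.

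\begin{prop}\label{lin}
If $\tn Z$ and $\|\cL Z\|_*$ are finite, then $Y\in C([0,T];L^2)$. If $T$ is small, depending on $R$, then
\[
\tn Z\le C_0\big(\|Y(0)\|+\|\cL Z\|_*\big).
\]
\end{prop}

\begin{proof}
Let $\mathcal Z=\{\chi\in H^2\cap H_0^1:\nabla\chi/\varrho\in L^2\}$. The form $\fb$ is bounded on $\bV\times\mathcal Z$. Functions constant near the points $a_k^0$ are dense in $\mathcal Z$: cut off $\chi$ minus its mean over a small annulus. For such $\chi$, integration by parts gives
\[
\fb(U,\chi)=\int\Delta\chi\,(\curl U-U\cdot j_*)-\int(\Div j_*)\,U\cdot\nabla\chi .
\]
The distribution $\Delta(\xi(\beta)\cdot j_*)$ is a smooth function plus first derivatives of Dirac masses at the $a_k^0$. So $|\int\xi(\beta)\cdot j_*\,\Delta\chi|\le C|\beta|\|\nabla\chi\|$. Testing the phase equation with $-\Delta\chi$, we find
\[
\frac d{dt}\int\nabla\Phi\cdot\nabla\chi+\Gamma\int\Delta\Phi\Delta\chi+\fb(U,\chi)=-\int G\Delta\chi+O\big((|\beta|+\|U(t)\|)\|\nabla\chi\|\big).
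\]
Thus $(U,\Phi)\in L^2(\bV\times\mathcal Z)$ has its time derivative in the dual space, relative to the pivot $\bH\times H_0^1$. By the Lions--Magenes lemma it is continuous, and we may take $(w,\chi)=(U,\Phi)$. The two terms $\fb(U,\Phi)$ cancel, so
\[
\|Y\|_{L^\infty L^2}+\|\nabla Y\|\le C_0\big(\|Y(0)\|+\|\cL Z\|_*\big)+CT^{1/4}\tn Z .
\]
Near $a_k^0$ the system is \eqref{model}. Lemma \ref{core} bounds $\beta$, and it bounds $\nabla\Phi/\varrho$ on $\{\varrho<\sqrt T\}$. On $\{\varrho\ge\sqrt T\}$ the norm of $\nabla\Phi/\varrho$ is at most $\|\nabla\Phi\|_{L^\infty L^2}$. For small $T$ the term $CT^{1/4}\tn Z$ is absorbed.
\end{proof}

\subsection{The nonlinear terms}
After the change of variables, the time derivative falls on $\fm_a(U,w)=\int U^a\cdot w^a$. The associated operator on $\bH$ does not preserve the no-slip condition. We avoid this problem by a factorization.

\begin{lemma}\label{fact}
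There are operators $\mathsf R_a,\mathsf L_a$, bounded on $\bH$ and on $\bV$, smooth in $a$ and equal to $I$ at $a=a^0$, such that $\fm_a(U,\mathsf L_aw)=\int\mathsf R_aU\cdot w$. Moreover $\mathsf R_a-I$ is a smooth family of operators from $\bH$ to $C^1(\overline\Omega)$.
\end{lemma}

\begin{proof}
We work with stream functions, so that $\bH=H_0^1$ and $\bV=H^2_0$. Then $\fm_a(f,k)=-\langle\Delta_af,k\rangle$, where $\Delta_af=(\Delta(f\circ X_a^{-1}))\circ X_a$. Take $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline D$. Using Dirichlet inverses, put $f^\sharp=\Delta^{-1}((1-\chi)\Delta f)$, which is harmonic near $\overline D$, and
\[
\mathsf R_af=f+f^\sharp-f^\sharp\circ X_a,\qquad\mathsf L_ak=k+\chi\Delta_a^{-1}(\Delta-\Delta_a)k .
\]
The mapping properties follow from elliptic regularity. The function $f_1=f-f^\sharp\circ X_a$ satisfies $\Delta_af_1=\chi\Delta_af$. Therefore
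\[
\langle\Delta_af,\mathsf L_ak\rangle=\langle\Delta_af+(\Delta-\Delta_a)f_1,k\rangle=\langle\Delta f^\sharp+\Delta f_1,k\rangle=\langle\Delta\mathsf R_af,k\rangle .\qedhere
\]
\end{proof}

Test \eqref{wmom} with $w^{a(t)}$ and pull \eqref{word} back by $X_{a(t)}$. The left sides are those of $\cL Z$, with $\fm_a(U,w)$ in place of $\int U\cdot w$. If the other coefficients are frozen at $a=a^0$, the right sides are
\begin{gather*}
\int\big(U\otimes(U-\xi(\dot a))+\nabla\Phi\otimes\nabla\Phi-\sigma Q(\psi_*e^{i\Phi})\big):\nabla w+U\cdot(w\cdot\nabla)\xi(\dot a)+\Div j_*\,(\curl w-j_*\cdot w),\\
-(U-\xi(\dot a))\cdot\nabla\Phi+\Gamma\Div j_* .
\end{gather*}
The true coefficients are smooth in $(a,y)$. They differ from the frozen ones only where $R\le\varrho\le2R$, and there $j_*$ is smooth. Since $\nabla\Phi/\varrho\in L^2L^2$, every $w\in\bV$ is admissible.

Now replace $w$ by $\mathsf L_{a(t)}w$ and put
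\[
\tilde Z=(\mathsf R_aU,\ \Phi,\ \dot a+e),\qquad e_k=\big((\mathsf R_a-I)U\big)(a_k^0).
\]
The choice of $e$ makes $((\mathsf R_a-I)U-\xi(e))\cdot j_*$ bounded. By Lemma \ref{fact}, a weak solution satisfies
\begin{equation}\label{red}
\cN(Z):=\cL\tilde Z-\cS(Z)=\sigma\cA(Z).
\end{equation}
Here $\cA(Z)$ is the active force $w\mapsto-\int Q(\psi):\nabla(\mathsf L_aw)^a$, and $\cS(Z)$ is a finite sum of terms of five types:
\begin{enumerate}
\item the transport terms $\bF=-U\otimes\xi(\dot a)$ and $G=\xi(\dot a)\cdot\nabla\Phi$;
\item $B_a[Y\otimes Y]$;
\item $B_a[1]$ and $B_a[Y]$;
\item body forces $f=B_a[\dot a\otimes Y]$;
\item $B_a[\nabla Y]$, $B_a[\nabla\Phi/\varrho]$, $B_a[\dot a]$ and $B_a[\dot a\otimes Y]$, with $B_{a^0}=0$.
\end{enumerate}
Each $B_a$ is a bounded linear operator from $L^2(\Omega)$ to $\bV'\times L^2$ (to $L^2$ in type 4), depending smoothly on $a$. These formulas define $\tilde Z$, $\cS$, $\cA$ and $\cN$ for any triple $Z$ and small $T$, with $a=a^0+\int_0^t\beta$.

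The active force generates a far field $\hat u$ whose $L^2$ norm is too large by a logarithm. We measure it by
\[
\dn{\hat u}=T^{1/2}\|\nabla\hat u\|_{L^\infty L^2}+T^{1/4}\|\hat u\|_{L^\infty L^4},
\]
and we identify $\hat u$ with the triple $(\hat u,0,0)$. Note that $\tn{\hat u}\le CT^{-1/4}\dn{\hat u}$.

\begin{prop}[\textbf{Stability}]\label{stab}
There is $\delta_0>0$, independent of $R$, with the following property. Let $\tn{Z^1},\tn{Z^2}\le K$, let $\hat u\in C([0,T];\bV)$, and put $Z'=Z^1-Z^2-\hat u$. Assume that $\|Y^2\|_{L^\infty L^2(D)}\le\delta_0$ and that
\[
\omega=T^{1/4}+\|Y^1\|_{L^4L^4}+\|Y^2\|_{L^4L^4}+\|\dot a^1\|
\]
is small, depending on $R$ and $K$. Then
\[
\tn{Z'}\le C\big(\|Y'(0)\|+\dn{\hat u}+\|\cN(Z^1)-\cN(Z^2)-\cL\hat u\|_*\big).
\]
\end{prop}

\begin{proof}
Let $\delta$ denote the difference between the indices $1$ and $2$, and let $\mathcal M=\tn{Z'}+\dn{\hat u}$. We have $|a^i-a^0|\le KT^{1/2}$ and $|\delta a|\le T^{1/2}\|\delta\dot a\|$. Hence
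\begin{equation}\label{lip}
\tn{\delta(\tilde Z-Z)}+\|\delta\cA\|_*\le CT^{1/2}\tn{\delta Z}\le CT^{1/4}\mathcal M .
\end{equation}
The terms of types 3, 4 and 5 obey the same bound. Those of type 2 contribute at most $C\omega\mathcal M$, because $\|\delta Y\|_{L^4L^4}\le C\mathcal M$.

The difference of the transport terms has three parts. The products of $\xi(\delta\dot a)$ with $Y^2$ are bounded by $C_0\delta_0\tn{Z'}$. The products of $\xi(\dot a^1)$ with $Y'$ are bounded by $C\omega\tn{Z'}$. We write the remaining term $\hat u\otimes\xi(\dot a^1)$ as the body force $\xi(\dot a^1)\cdot\nabla\hat u$, whose contribution is at most $C\omega\dn{\hat u}$. Altogether,
\[
\|\delta\cS\|_*\le C_0\delta_0\tn{Z'}+C\omega\mathcal M .
\]
Apply Proposition \ref{lin} to $\tilde Z^1-\tilde Z^2-\hat u$, whose initial value is $Y'(0)$, and absorb the small terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
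Suppose two weak solutions agree up to some time, which we take to be $0$. On $B_{2R}(a_k^0)$ we have $Y(0)=(u_0,\nabla\Phi_k)$. So we can choose $R$ with
\begin{equation}\label{Rchoice}
\|Y(0)\|_{L^2(D)}\le\delta_0/2 .
\end{equation}
By \eqref{red} and Proposition \ref{lin}, $Y^2$ is continuous in $L^2$. Hence Proposition \ref{stab} applies for small $T$, with $\hat u=0$. By \eqref{lip} it gives $\tn{\delta Z}\le C|\sigma|T^{1/2}\tn{\delta Z}$. So the solutions agree a little longer. This proves uniqueness.

All the limits in Proposition \ref{P41} are therefore restrictions of one maximal solution. If $T<T_*$ and $r<\min_{[0,T]}\rho(a)$, then $\tau=T$ along every subsequence. This proves convergence of the whole family.

Let $T_*<\infty$. If $\rho(a)$ were bounded below, Proposition \ref{P41} with $T>T_*$ and small $r$ would extend the solution. So $\liminf\rho(a(t))=0$, while $W(a(t))$ is bounded above. By \eqref{Wrep}, defects of opposite sign cannot stay apart.
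\end{proof}

\section{Final level: the $t\to0$ limit}\label{S7}

We now prove Theorem \ref{T2}. We fix $R$ so that \eqref{Rchoice} holds.

\subsection{Bounds at the natural scale}
In complex notation, $\Div Q(\psi)=2^{-1/2}(\partial_1-i\partial_2)\psi$. Put $\Theta=(d-2)\vt+\Phi$ and $c_d=d/(\sqrt2(2-d))$. In polar coordinates one finds
\begin{equation}\label{divQ}
\Div Q(e^{i(d\vt+\Phi)})=\nabla^\perp(c_d\sin\Theta)+\nabla(c_d\cos\Theta)+O(|\nabla\Phi|).
\end{equation}
Given a triple $Z$, let $\Psi_k$ be the function $c_{d_k}\sin\Theta$ centred at $a^0_k$, and put
\[
\hat u(t)=\sum_k\int_0^t\nabla^\perp\big((\zeta_{k,R/2}-\zeta_{k,\sqrt T})\Psi_k\big)\,ds .
\]
We claim that
\begin{equation}\label{far}
\dn{\hat u}+\|\cA(Z)-\cL\hat u\|_*\le CT,
\end{equation}
where $C$ depends only on the norms of $\Phi$ and $\dot a$ in $\tn Z$.

The integrand in $\hat u$ is supported in $\{\varrho\ge\sqrt T\}$. It is bounded by $C(\varrho^{-1}+|\nabla\Phi|)$, and its gradient by $C(\varrho^{-2}+|\nabla\Phi|^2+|\nabla^2\Phi|)$. So at each time $\|\hat u\|_{L^4}\le CT^{3/4}$ and $\|\nabla\hat u\|_{L^2}+\|\hat u/\varrho\|_{L^2}\le CT^{1/2}$. This bounds $\dn{\hat u}$ and all terms of $\cL\hat u$ except $\partial_t\hat u$. Freezing $a$ in $\cA(Z)$ costs $CT$. By \eqref{divQ}, $\Div Q(\psi_*e^{i\Phi})-\partial_t\hat u$ is the sum of a gradient, a body force bounded in $L^\infty L^2$, and the terms $\nabla^\perp(\zeta_{k,\sqrt T}\Psi_k)$. Each has norm $\|\cdot\|_*$ at most $CT$, which proves \eqref{far}.

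\smallskip
\emph{Case} (ii). Let $Z^1,Z^2$ be the solutions with activities $\sigma,\sigma'$, and build $\hat u$ from $Z^1$. Then $\cN(Z^1)-\cN(Z^2)=(\sigma-\sigma')\cA(Z^1)+\sigma'\delta\cA$. Proposition \ref{stab}, \eqref{lip} and \eqref{far} give, for small $T$,
\begin{equation}\label{b2}
\tn{Z^1-Z^2-(\sigma-\sigma')\hat u}\le CT .
\end{equation}

\emph{Case} (i). Let $\Phi^0\in C^2(\overline\Omega)$ be the initial value of $\Phi$. We compare the solution $Z$ with the time-independent triple
\[
Z^\sharp=\big(u_0,\ \Phi^\sharp,\ (u_0(a_k^0))_k\big),\qquad\Phi^\sharp=\Phi^0-\sum_k\zeta_{k,\sqrt T}\,\nabla\Phi^0(a_k^0)\cdot(y-a_k^0).
\]
Then $\nabla\Phi^\sharp(a_k^0)=0$, and $\nabla\Phi^\sharp$ is bounded in $L^\infty\cap H^1(\Omega)$. Also $\|\nabla(\Phi^\sharp-\Phi^0)\|_{L^2(\Omega)}\le CT^{1/2}$ and $\|\nabla\Phi^\sharp/\varrho\|_{L^2(\Omega)}\le C|\log T|^{1/2}$.

All terms of $\cN(Z^\sharp)$ other than $\fb(w,\Phi^\sharp)$ are bounded in $\bV'\times L^2$ at each time. In $\fb(w,\Phi^\sharp)$ we integrate by parts as in \eqref{bid}, and no point force appears. The field $j_*\Delta\Phi^0$ lies in $L^{3/2}\subset\bV'$. The body force $j_*\Delta(\Phi^\sharp-\Phi^0)$ has norm at most $CT^{-1/2}$ in $L^2(\Omega)$. Hence $\|\cN(Z^\sharp)\|_*\le CT^{1/2}$.

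Let $|\sigma|\le LT^{-1/2}$. Suppose that $\tn{Z-Z^\sharp-\sigma\hat u}\le T^{1/4}$ on some $(0,T')$ with $T'\le T$; this is true for small $T'$. If $T$ is small, depending on $L$, then $\tn Z$ is bounded independently of $L$, and $\omega$ is small. Proposition \ref{stab} and \eqref{far} yield
\begin{equation}\label{b1}
\tn{Z-Z^\sharp-\sigma\hat u}\le C(T^{1/2}+|\sigma|T)\le\tfrac12T^{1/4},
\end{equation}
with $C$ independent of $L$. In particular $a$ stays near $a^0$. By continuity in $T'$ and Theorem \ref{T1}, we conclude that $T_*>T$ and that \eqref{b1} holds on $(0,T)$.

\subsection{Blow-up at a defect}
Fix $k$, put $d=d_k$, and place the origin at $a_k^0$. With the right sides evaluated at $(Ts,\sqrt Ty)$, define
\[
(v^T,\Phi^T,\beta^T)(s,y)=\begin{cases}\big(U-u_0,\ T^{-1/2}(\Phi-\Phi^0),\ \dot a_k-u_0(0)\big)&\text{in case (i)},\\[2pt]
T^{-1/2}\big(U^1-U^2,\ T^{-1/2}(\Phi^1-\Phi^2),\ \dot a_k^1-\dot a_k^2\big)&\text{in case (ii)}.\end{cases}
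\]
Take any sequence $T\to0$ and pass to a subsequence. In case (i) we may assume $\sigma\sqrt T\to\hat\sigma$, and we put $\sF=\sF_k$ and $p=p_k$. In case (ii) we may assume $p_k(T)\to p$, and we put $\sF=0$ and $\hat\sigma=\sigma-\sigma'$.

First, $e^{i\Phi(Ts,\sqrt Ty)}\to p$ in $L^2_{\rm loc}$ for each of the solutions involved. Indeed, on a parabolic cylinder of size $O(\sqrt T)$ the norms $\|\nabla\Phi\|_{L^\infty L^2}$, $\|\nabla Y\|$ and $\|G\|$ tend to zero. This follows from \eqref{b1} in case (i), and from the continuity of $Y$ and absolute continuity of the integral in case (ii). So the spatial oscillation of $\Phi$ tends to zero. So does the time variation of its average, as we see by testing \eqref{model} with $T^{-1}\eta(\cdot/\sqrt T)$.

Put $\Psi=c_d\sin((d-2)\vt+\arg p)$ and $V_L=\nabla^\perp\big((1-\zeta(\cdot/L))\Psi\big)$. Apply \eqref{b1} or \eqref{b2} with $TS$ in place of $T$, for each $S\ge1$. The rescaled far field converges to $\hat\sigma sV_{\sqrt S}$. We obtain a local weak limit $(v,\nabla\Phi,\beta)$ such that, on $(0,S)\times\R^2$,
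\begin{equation}\label{growth}
\|(v-\hat\sigma sV_1,\nabla\Phi)\|_{L^\infty L^2}+\|(\nabla v,\nabla^2\Phi)\|+\|\beta\|_{L^2(0,S)}\le CS^2 .
\end{equation}

We pass to the limit in \eqref{model}--\eqref{FG}. In case (i), a stress or a source $G$ disappears if its $L^2$ norm on the cylinders is $o(T^{1/2})$. By \eqref{b1}, the quadratic terms in \eqref{FG} have norm $O(T)$. So do the bounded functions $\nabla u_0$, $\Delta\Phi^0$ and $(u_0-u_0(0))\cdot\nabla\vt$. By \eqref{bid}, $\fb_d(w(\cdot/\sqrt T),\Phi^0)\to\sF\cdot w(0)$.

In case (ii) the threshold is $o(T)$. Each difference of quadratic terms has one factor which is $O(T)$ by \eqref{b2}. The other factor tends to zero on the cylinders, in $L^4L^4$, in $L^\infty L^2$, or in $L^2$ in time. The term $\sigma'(Q^1-Q^2)$ has norm $O(T^{3/2})$.

By \eqref{divQ}, in both cases the limit has zero initial data and solves
\begin{equation}\label{limit}
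\begin{aligned}
&\frac d{ds}\int v\cdot w+\mu\int\nabla v:\nabla w-\fb_d(w,\Phi)=\sF\cdot w(0)+\hat\sigma\int\nabla^\perp\Psi\cdot w&&(w\in\cD_0),\\
&\nabla\big(\partial_s\Phi+d\,(v-\beta)\cdot\nabla\vt-\curl v-\Gamma\Delta\Phi\big)=0&&(y\ne0).
\end{aligned}
\end{equation}
We shall show that \eqref{growth} and \eqref{limit} imply
\begin{equation}\label{goal}
\int_0^s\beta=M_d\,\sF\,s+\kappa_d\,\hat\sigma\,p\,s^{3/2}.
\end{equation}
Since $\int_0^1\beta^T\to\int_0^1\beta$ and the sequence was arbitrary, this proves (i) and (ii).

\subsection{A variational problem on the line}
Let $\alpha(x)=\mu+e^{2x}$ and $\gamma(x)=(\Gamma+e^{2x})^{-1}$. For functions with $z'\in C_c^\infty(\R)$ and $z(-\infty)=0$, put
\[
\cQ_d(z)=\int_\R\alpha\,(z''+2z')^2+\gamma\,\big(z''+2z'-d(z'+z)\big)^2\,dx .
\]
Integration by parts gives $\int\alpha(z''+2z')^2=\int\alpha z''^2+4\mu z'^2$ and $\int e^{2x}z'^2\le\int e^{2x}z''^2$. So both forms $\cQ_{\pm1}$ are equivalent to $\int\alpha(z''^2+z'^2)+\gamma z^2$. Let $\cH$ be the completion. The functional $z\mapsto z(\infty)$ is continuous on $\cH$. Hence there is a unique $z_d\in\cH$ with
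\begin{equation}\label{riesz}
\cQ_d(z_d,z)=z(\infty)\qquad\text{for all }z\in\cH .
\end{equation}
We define
\begin{equation}\label{const}
M_d=\frac{z_d(\infty)}\pi,\qquad\kappa_{+1}=\frac4{3\sqrt{2\pi}}\int_\R z_{+1}'(x)\,e^x\,dx,\qquad\kappa_{-1}=0 .
\end{equation}
Below we use $\tau=e^{2x}\gamma$, which increases from $0$ to $1$. One has $\gamma'=-2\tau\gamma$ and $\gamma''=(8\tau^2-4\tau)\gamma$.

\begin{prop}[\textbf{Backflow asymmetry}]\label{asym}
$M_{+1}>M_{-1}>0$.
\end{prop}

\begin{proof}
Integrating by parts, we find
\begin{align*}
\cQ_{-1}(z)-\cQ_{+1}(z)&=4\int\gamma(z''+2z')(z'+z)=4\int\big(\gamma-\tfrac12\gamma'\big)z'^2+\big(\tfrac12\gamma''-\gamma'\big)z^2\\
&=4\int\gamma\,\big((1+\tau)z'^2+4\tau^2z^2\big).
\end{align*}
This is positive for $z\neq0$. By \eqref{riesz}, $\pi M_d=\cQ_d(z_d)=\max_z\big(2z(\infty)-\cQ_d(z)\big)$, and the claim follows.
\end{proof}

\begin{prop}[\textbf{Sign of the self-propulsion}]\label{pos}
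The function $z=z_{+1}$ satisfies $z'>0$ and $\int(|z'|+|z''|)e^x<\infty$. In particular $\kappa_{+1}>0$.
\end{prop}

\begin{proof}
\emph{Step 1: $z>0$.} The function $z$ is smooth and solves the Euler--Lagrange equation of $\cQ_{+1}$. Put $\theta=\alpha/(\alpha+\gamma)$ and
\[
y_1=z,\quad y_2=z'+z,\quad y_3=\alpha(z''+2z')+\gamma(z''+z'-z),\quad y_4=y_3'-\alpha(z''+2z').
\]
In these variables the equation becomes
\begin{equation}\label{tri}
\begin{aligned}
y_1'&=-y_1+y_2,& y_2'&=y_1-\theta y_2+(\alpha+\gamma)^{-1}y_3,\\
y_3'&=\theta\gamma y_2+\theta y_3+y_4,\qquad& y_4'&=y_3+y_4 .
\end{aligned}
\end{equation}
The matrix of this system is tridiagonal with positive off-diagonal entries, so Lemma \ref{A5} applies. We use the sign counts $s^\pm$ defined there.

As $x\to-\infty$ the matrix converges exponentially. The eigenvalues of the limit are real and simple, and they solve $\mu\Gamma\lambda^2(\lambda^2-4)+(\lambda^2-1)^2-\lambda^2=0$. So two are positive and two are negative. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, there is a basis of solutions $e^{\lambda x}(e_\lambda+o(1))$, where the $e_\lambda$ are the eigenvectors. Since $z\in L^2(-\infty,0)$, only the two positive eigenvalues occur in $y$. Hence $y$ decays exponentially at $-\infty$, and $s^+(y(x))\le1$ for $x\ll0$. By Lemma \ref{A5}, this bound holds for all $x$.

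Suppose $z(x_0)=0$. Then $s^-(y(x_0))\le s^+(y(x_0))-1\le0$. So for $x>x_0$ the four components have the same strict sign, say positive. By \eqref{tri},
\[
(y_3+y_4)'\ge(1+\theta)(y_3+y_4),\qquad y_3'\ge\theta(y_3+y_4).
\]
As $1-\theta$ is integrable at $+\infty$, we get $y_3\ge ce^{2x}$ for large $x$. This contradicts $\int y_3^2/(\alpha+\gamma)\le\cQ_{+1}(z)<\infty$. Thus $z$ has no zero. Since $z(\infty)=\cQ_{+1}(z)>0$, we have $z>0$.

\emph{Step 2: $z'>0$.} Integration by parts gives
\[
\cQ_{+1}(z)=\int(\alpha+\gamma)z''^2+(4\mu+3\gamma-\gamma')z'^2+c\,z^2,\qquad c=\gamma+\gamma'-\gamma''=\gamma(1-2\tau)(1+4\tau).
\]
So \eqref{riesz} says that $n=z'$ solves
\[
-\big((\alpha+\gamma)n'\big)'+(4\mu+3\gamma-\gamma')\,n=k,\qquad k(x)=1-\int_x^\infty c\,z .
\]
The left side tends to $0$ at $-\infty$, and $k(+\infty)=1$. By Step 1, $k'=cz$ is first positive and then negative. Hence $k>0$ everywhere. Since $n\in H^1(\R)$ and $4\mu+3\gamma-\gamma'>0$, the maximum principle gives $n>0$.

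Finally, the equation shows that $(\alpha+\gamma)n'=O(x)$ at $+\infty$. So $n$ and $n'$ are $O(xe^{-2x})$ there.
\end{proof}

\subsection{Solution of the limit system}
It remains to prove \eqref{goal}. For $\lambda>0$ put
\[
(\bar v,\bar\Phi)(y)=\lambda\int_0^\infty e^{-\lambda s}\,(v,\sqrt\lambda\,\Phi)(s,y/\sqrt\lambda)\,ds,\qquad B=\lambda\int_0^\infty e^{-\lambda s}\beta\,ds,\qquad\bar\sigma=\frac{\hat\sigma}{\sqrt\lambda},
\]
where $\bar\Phi$ is defined modulo constants. By \eqref{growth}, $\bar v-\bar\sigma V_L$ and $\nabla\bar\Phi$ belong to $H^1(\R^2)$ for every $L$. By \eqref{limit},
\begin{gather}
\int\bar v\cdot w+\mu\nabla\bar v:\nabla w-\fb_d(w,\bar\Phi)=\sF\cdot w(0)+\bar\sigma\int\nabla^\perp\Psi\cdot w,\label{R1}\\
(1-\Gamma\Delta)\bar\Phi=\curl\bar v-d(\bar v-B)\cdot\nabla\vt+\text{const}.\label{R2}
\end{gather}

\emph{Step 1: elimination of the phase.} Let $\mathcal X$ be the space of solenoidal $w\in H^1(\R^2)$ such that $(w-w(0))/|y|\in L^2(B_1)$ for some vector $w(0)$, with its natural norm. Cutting off stream functions shows that $\cD_0$ is dense in $\mathcal X$. Put
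\[
\cC w=\curl w-d(w-w(0))\cdot\nabla\vt,\qquad\cK=|\nabla|(1-\Gamma\Delta)^{-1/2},
\]
\[
\fa(v,w)=\int v\cdot w+\mu\nabla v:\nabla w+(\cK\cC v)(\cK\cC w).
\]
The function $\cC w$ is the sum of an $L^2$ function and a function with gradient in $L^2$. So $\fa$ is a bounded nonnegative form on $\mathcal X$.

By \eqref{R2}, $(\bar v-B)\cdot\nabla\vt\in L^2(B_1)$. Poincar\'e's inequality on circles allows us to replace $\bar v$ by its circular means. It follows that $(\bar v-B)/|y|\in L^2(B_1)$. So $v_L=\bar v-\bar\sigma V_L$ belongs to $\mathcal X$, and $v_L(0)=B$.

For $\Phi\in C_c^\infty$ we have $\int\Delta\Phi\,\nabla\vt=-2\pi\nabla^\perp\Phi(0)$. Thus \eqref{bid} reads
\[
\fb_d(w,\Phi)=\int\Delta\Phi\;\cC w=-\int\big(\cK(1-\Gamma\Delta)\Phi\big)(\cK\cC w).
\]
The equality of the outer terms extends to all $\Phi$ with $\nabla\Phi\in H^1$. We insert \eqref{R2} into \eqref{R1} and use $\|\nabla V_L\|+\|V_L/|y|\|\le C/L$. This gives, for all $w\in\mathcal X$,
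\begin{equation}\label{R3}
\fa(v_L,w)=\sF\cdot w(0)-\bar\sigma\int\zeta(\cdot/L)\,\Psi\curl w+O\big(L^{-1}\fa(w,w)^{1/2}\big).
\end{equation}

\emph{Step 2: Hankel transform.} Let $w=\nabla^\perp(-y_2f)$, with $f$ a radial Schwartz function. With $r=|y|$ and the Bessel function $J_0$, write
\[
f=\int_\R z'(x)J_0(e^{-x}r)\,dx,\qquad z(-\infty)=0,
\]
and denote $w$ by $w_z$. Then $z\in\cH$ and $w_z(0)=(z(\infty),0)$. A direct computation gives
\[
\curl w=-\frac{y_2}{r^2}\,r\partial_r(r\partial_r+2)f,\qquad(w-w(0))\cdot\nabla\vt=-\frac{y_2}{r^2}(r\partial_r+1)(f-f(0)).
\]
Put $I[A]=\int A(x)\big(J_0(e^{-x}r)-1\big)dx$. Then $r\partial_rI[A]=I[A']$ and $f-f(0)=I[z']$. On radial functions $\partial_2=y_2r^{-2}\,r\partial_r$. Hence
\[
\curl w_z=-\partial_2I[z''+2z'],\qquad\cC w_z=-\partial_2I[z''+2z'-d(z'+z)].
\]
By Plancherel's theorem, $\|m(|\nabla|)\partial_2I[A]\|^2=\pi\int m(e^{-x})^2A^2\,dx$. We apply this with $m(k)^2=k^{-2}+\mu$ and with $m(k)^2=k^2/(1+\Gamma k^2)$. The result is
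\[
\fa(w_z,w_z)=\pi\cQ_d(z).
\]

Choose $z^{(n)}\to z_d$ in $\cH$ with derivatives in $C_c^\infty$, and put $w_n=w_{z^{(n)}}$. Let $v\in\cD_0$. The angular Fourier components of its stream function are $\fa$-orthogonal. The component in $\sin\vt$ gives a field $w_z$ with $z(\infty)=v(0)\cdot e_1$, where $e_1=(1,0)$. So \eqref{riesz} implies
\begin{equation}\label{dual}
\fa(v,w_n)\to\pi\,v(0)\cdot e_1 .
\end{equation}
Since $\fa(w_n,w_n)$ is bounded, \eqref{dual} extends by density to all $v\in\mathcal X$.

\emph{Step 3: the active force.} If $d=-1$, then $\Psi$ has angular frequency $3$, and the integral in \eqref{R3} vanishes for $w=w_n$. If $d=1$, the component of $\Psi$ in $\sin\vt$ is $-2^{-1/2}(p\cdot e_1)\sin\vt$. An integration by parts in $r$ then gives
\[
-\int\zeta(\cdot/L)\Psi\curl w_z=\frac{\pi\,p\cdot e_1}{\sqrt2}\int_\R(z''+2z')\,e^x\,\Xi(Le^{-x})\,dx,\qquad\Xi(l)=\int_0^\infty\big(r\zeta(r/l)\big)'J_0(r)\,dr .
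\]
Since $\int_0^rJ_0\to1$, we have $|\Xi(l)|\le C\min(l,1)$ and $\Xi(l)\to1$ as $l\to\infty$. For fixed $L$ the right side is therefore continuous on $\cH$.

Take $w=w_n$ in \eqref{R3}. Let first $n\to\infty$, using \eqref{dual}, and then $L\to\infty$, using Proposition \ref{pos} and dominated convergence. Note that $\int(z''+2z')e^x=\int z'e^x$ for $z=z_{+1}$. By rotation invariance, $e_1$ may be any unit vector. We obtain
\[
B=M_d\,\sF+\tfrac34\sqrt\pi\,\kappa_d\,\hat\sigma\,p\,\lambda^{-1/2}.
\]
The Laplace transform of $\int_0^s\beta$ is $B/\lambda^2$, and that of $s^{3/2}$ is $\frac34\sqrt\pi\,\lambda^{-5/2}$. This proves \eqref{goal}. Together with Propositions \ref{asym} and \ref{pos}, it completes the proof of Theorem \ref{T2}.\qed

\section{Further remarks}\label{S8}

The limits are taken in the order $\eps\to0$ and then $t\to0$. So Theorem \ref{T2} describes times for which the diffusion length $\sqrt t$ is large compared with the core, and small compared with the distance between defects and with the active length $|\sigma|^{-1/2}$. The self-propulsion speed is then proportional to $\sigma\sqrt t$. The length $\sqrt t$ plays the role of the system size or screening length in the steady formulas of \cite{Giomi,Pismen}. We do not prove the existence of a steady speed at long times, nor that a separated pair stays apart.

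The form $\cQ_d$ shows where the asymmetry comes from. Its second term measures the rotation of the director relative to the fluid. It combines the vorticity, $z''+2z'$, with the advection of the singular phase, $d(z'+z)$. These partly cancel for $d=1$ and reinforce each other for $d=-1$. Without the corotational term $Q\Lambda-\Lambda Q$, the form would be the same for both signs.

The exponents found at $x=-\infty$ in Proposition \ref{pos} describe power laws close to the core, of the kind predicted in \cite{KLM}. They are in general not integers. This reflects the fact that the coupling at a defect is critical and cannot be treated as a lower order term.

Our results do not cover collisions, flow alignment, or the three-dimensional compressible model of \cite{BMN}. With flow alignment, the leading coefficients depend on the phase and the angular modes in Section \ref{S7} no longer decouple. It would be interesting to know for which alignment parameters the inequalities \eqref{signs} persist.

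\appendix
\section{Some auxiliary results}\label{App}

The first lemma is due to Jerrard, Sandier and Jerrard--Soner \cite{J,Sandier,JS02}; see \cite{AP} for this formulation.

\begin{lemma}\label{A1}
Let $\psi_\eps=g$ on $\partial\Omega$ and $E_\eps(\psi_\eps)\le N\pi|\log\eps|+C$. Along a subsequence, $\Jac\psi_\eps\to\pi\sum z_l\delta_{x_l}$ in the flat norm, with distinct $x_l\in\Omega$, $z_l\in\mathbb Z\setminus\{0\}$ and $\sum|z_l|\le N$. If $z_l=\pm1$ and $s$ is small, the energy in $B_s(x_l)$ is at least $\pi\log(s/\eps)-C_*-o(1)$, where $C_*$ is universal.
\end{lemma}

The next consequence is also standard (cf.\ \cite{LX}).

\begin{lemma}\label{A2}
Suppose in addition that $|\psi_\eps|\le1$ and that the limit is $\nu_a$ with $\rho(a)>0$. Then the energy is bounded on each $\Omega_s$. Along a subsequence, $\psi_\eps\to\psi_ae^{i\vp}$ in $L^2$ with $\vp\in H_0^1$, and
\[
W(a)+\tfrac12\|\nabla\vp\|^2\le A:=\limsup\big(E_\eps(\psi_\eps)-N\pi|\log\eps|\big)+NC_* .
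\]
\end{lemma}

\begin{proof}
By Lemma \ref{A1}, the energy in $\Omega_s$ is at most $N\pi\log(1/s)+A+o(1)$. So $\psi_\eps$ converges weakly in each $H^1(\Omega_s)$ to an $S^1$-valued map, which has degree $d_k$ around $a_k$. We write it as $\psi_ae^{i\vp}$ with $\vp=0$ on $\partial\Omega$. Near $a_k$, the stream function of $j_a$ is $d_k\log|x-a_k|$ plus a smooth function. A change of size $O(s)$ in $H^1$ makes it constant on the circles $\partial B_s(a_k)$. Hence $|\int_{\Omega_s}j_a\cdot\nabla\vp|\le Cs\|\nabla\vp\|_{L^2(\Omega_s)}$. Expand $\frac12\int_{\Omega_s}|j_a+\nabla\vp|^2$ and let $s\to0$.
\end{proof}

Let $\mathcal G$ be the Neumann function of $-\Delta$ in $\Omega$ and $\mathcal R$ its regular part on the diagonal. Then (cf.\ \cite[Ch.~I]{BBH})
\begin{equation}\label{Wrep}
W(a)=2\pi^2\sum_{k\ne l}d_kd_l\,\mathcal G(a_k,a_l)+2\pi^2\sum_k\mathcal R(a_k)+O(1).
\end{equation}
Here $\mathcal G$ is bounded away from the diagonal and tends to $+\infty$ on it, and $\mathcal R\to+\infty$ at $\partial\Omega$. So $W(a)\to+\infty$ if $\rho(a)\to0$ while defects of opposite sign stay apart.

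\begin{lemma}\label{A3}
On a disc $B$, let $|\psi_\eps|\le1$ and $\psi_\eps\to\psi$ in $L^2$. If the energy and $\|h_\eps\|_{L^2(B)}$ are bounded, then $\psi_\eps\to\psi$ in $H^1_{\rm loc}(B)$.
\end{lemma}

\begin{proof}
Let $x_\eps\to x\in B$. The maps $\psi_\eps(x_\eps+\eps y)$ are bounded in $H^2_{\rm loc}$. A subsequence converges locally uniformly to an entire solution of $\Delta\Psi+(1-|\Psi|^2)\Psi=0$ of finite energy. Pohozaev's identity gives $|\Psi|\equiv1$. So $f_\eps=|\psi_\eps|\to1$ locally uniformly, and locally $\psi_\eps=f_\eps e^{i\theta_\eps}$ with $\theta_\eps\rightharpoonup\theta$ in $H^1$. We have
\[
\Div(f_\eps^2\nabla\theta_\eps)=i\psi_\eps\cdot h_\eps,\qquad\Delta f_\eps-f_\eps|\nabla\theta_\eps|^2+\eps^{-2}(1-f_\eps^2)f_\eps=h_\eps\cdot e^{i\theta_\eps}.
\]
Test these equations with $\chi(\theta_\eps-\theta)$ and $\chi(1-f_\eps)$, where $\chi\ge0$ is a cut-off. This gives $\nabla\theta_\eps\to\nabla\theta$ and $\nabla f_\eps\to0$ in $L^2_{\rm loc}$.
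\end{proof}

The next lemma is the identity $H^1=B^1_{2,2}$ on an interval \cite[\S4.4]{Triebel}.

\begin{lemma}\label{A4}
Let $b\in L^2(0,T)$ and $0<h_0<T/2$. If the right side below is finite, then $b\in H^1(0,T)$ and
\[
\|b'\|^2\le C(T,h_0)\Big(\inf_c\|b-c\|^2+\int_0^{h_0}\|\delta_h^2b\|^2_{L^2(0,T-2h)}\frac{dh}{h^3}\Big).
\]
\end{lemma}

For $y\in\R^n\setminus\{0\}$, let $s^-(y)$ be the number of sign changes in $y_1,\dots,y_n$ after the zeros are deleted. Let $s^+(y)$ be the largest number of sign changes obtainable by assigning signs to the zeros.

\begin{lemma}[Schwarz \cite{Schwarz}; Gantmacher--Krein \cite{GK}]\label{A5}
Let $A(x)$ be a continuous tridiagonal matrix with positive entries just above and below the diagonal. Every nonzero solution of $y'=Ay$ satisfies $s^+(y(x_2))\le s^-(y(x_1))$ for $x_1<x_2$. A constant matrix of this kind has real simple eigenvalues. The eigenvector of the $k$-th largest one has $s^-=s^+=k-1$ and a nonzero first component.
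\end{lemma}

\end{document}
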